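\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\Kp}{K^{\perp}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Surfaces pinched by normal curvature]{An elementary proof of convergence for surfaces pinched by normal curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Baker--Nguyen convergence theorem for mean curvature flow of surfaces in $\R^4$, with the full constant $29/40$, by one application of the maximum principle and the Gauss--Bonnet formula. The argument also repairs a gap in the original proof.
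\end{abstract}

\maketitle

\section{Introduction}

This paper concerns closed surfaces moving by mean curvature in Euclidean four-space. Huisken \cite{Hu} showed that convex hypersurfaces shrink to round points. Andrews and Baker \cite{AB} extended this to all codimensions under a pinching condition, which for surfaces reads $|A|^2\le\frac23|H|^2$. Baker and Nguyen \cite{BN} had the idea of raising the constant by bringing in the normal curvature $\Kp$. We give a new proof of their main theorem.

\begin{theorem}\label{thm:main}
Let $F_0:\Sigma\to\R^4$ be a smooth immersion of a closed connected surface with
\begin{equation}\label{eq:hyp}
|A|^2+2\gamma|\Kp|\le k|H|^2,\qquad \gamma=1-\tfrac43k,\quad k\le\tfrac{29}{40}.
\end{equation}
Then $F_0$ generates a unique smooth mean curvature flow, whose maximal time of existence $T$ is finite. A sequence of parabolic rescalings of this flow converges smoothly, on compact subsets of $\R^4\times\R$, to a flow $F_\infty:\Sigma_\infty\times(-\infty,0]\to\R^4$, and $F_\infty$ is a shrinking round sphere.
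\end{theorem}

The further hypothesis $|H|>0$ made in \cite{BN} is not needed.

The argument of \cite{BN} first asserts, on numerical evidence, that \eqref{eq:hyp} is preserved. It then improves the pinching by Huisken's method: an evolution inequality for a curvature quotient, a Poincar\'e inequality drawn from Simons' identity, $L^p$ estimates and Stampacchia iteration. The first step has a gap, because for $k=29/40$ the reaction terms take the wrong sign (Remark \ref{rem:gap}). The extension to space forms by Pu, Su and Xu \cite{PSX} follows the same scheme and quotes that step. The recent convergence theorems for closed submanifolds of Chow \cite{Ch} and of Nguyen and Vogiatzi \cite{NV} concern higher dimensions. We know of no other proof of Theorem \ref{thm:main}.

Our proof is built around the function $w=\frac34|H|^2-|A|^2$. In complex notation its evolution, and that of $\Kp$, take a few lines to compute. The maximum principle gives a time-dependent lower bound for $w$; the algebra behind it comes down to one explicit quartic inequality, which we verify in full. We then integrate the equation for $w$ once. Gauss--Bonnet bounds $\int w\,d\mu$, and so the scale-invariant integral $\iint|\Ao|^4\,d\mu\,dt$ is finite. This makes the blow-up limit totally umbilic. No Poincar\'e or Sobolev inequality, $L^p$ estimate or iteration is used, nor any earlier convergence theorem.

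Several ingredients are borrowed. The complex notation is the classical one of the Hopf differential. The good sign of the gradient term for $w$ is Huisken's inequality $|\nabla A|^2\ge\frac34|\nabla H|^2$ \cite{Hu}. Pinching conditions imposed on $t$ times the curvature go back to Hamilton \cite{Ha}. Gauss--Bonnet was applied to pinched ancient surfaces by Lynch and Nguyen \cite{LN}. The integral of $w$ is an affine function of the Willmore energy, whose eventual monotonicity along the flow in $\R^3$ is studied by Chen and Wu \cite{CW}. The concluding blow-up is the standard one, as in \cite{Ba,BN}.

\section{Notation and preliminary results}

We write $h_{ij}$ for the normal-valued components of $A$ in an orthonormal tangent frame, and $\Box=\nabla_t-\Delta$, with the space-time connections of \cite{AB}. We use the following general facts from \cite{AB}. A closed immersed surface has a unique smooth flow on a maximal interval $[0,T)$; the time $T$ is finite, and $|A|$ is unbounded as $t\to T$. Along the flow $\partial_t\,d\mu=-|H|^2d\mu$ and
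\begin{equation}\label{eq:A}
\Box h_{ij}=(h_{ij}\cdot h_{kl})h_{kl}+(h_{ik}\cdot h_{kl})h_{lj}+(h_{jk}\cdot h_{kl})h_{li}-2(h_{ik}\cdot h_{jl})h_{kl}.
\end{equation}
We also need the compactness theorem for flows; see \cite{Ba,CH}.

\begin{theorem}\label{thm:cpt}
Let $F_j:\Sigma\times[-\tau_j,0]\to\R^4$ be mean curvature flows of a closed surface with $\tau_j\to\infty$, $|A|\le1$ and $F_j(x_j,0)=0$. Then, along a subsequence, there are a complete connected flow $F_\infty:\Sigma_\infty\times(-\infty,0]\to\R^4$, an exhaustion of $\Sigma_\infty$ by open sets $\Omega_j\ni x_\infty$, and embeddings $\iota_j:\Omega_j\to\Sigma$ with $\iota_j(x_\infty)=x_j$, such that $F_j\circ\iota_j\to F_\infty$ smoothly on compact sets.
\end{theorem}

Use an orthonormal normal frame to identify the normal plane with $\mathbb C$, and put
\[
m=\tfrac12H,\quad a=\tfrac12(h_{11}-h_{22}),\quad b=h_{12},\qquad p=a-ib,\quad q=a+ib.
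\]
Then $\Kp=2\im(\bar ab)=\frac12(|p|^2-|q|^2)$. The following functions do not depend on the frames:
\begin{gather*}
s=|p|^2+|q|^2=|\Ao|^2,\qquad D=\bigl||p|^2-|q|^2\bigr|=2|\Kp|,\qquad n=s+\tfrac13D,\\
w=|m|^2-s=\tfrac34|H|^2-|A|^2,\qquad u=|m^2-2pq|-w.
\end{gather*}
Note that $|A|^2=3s+2w$, and that the Gauss curvature is $K=w+\frac12s$. The triangle inequality gives $(s-u)^2\le4|pq|^2=s^2-D^2$, that is,
\begin{equation}\label{eq:adm}
D^2\le u(2s-u).
\end{equation}
In particular $0\le u\le2s$. The hypothesis \eqref{eq:hyp} is weakest when $k=29/40$, and it then says precisely that
\begin{equation}\label{eq:initial}
w\ge\tfrac19n .
\end{equation}

\section{Evolution of curvature}

Set $w_-=\max(-w,0)$ and
\begin{align*}
R_w&=(6s+4w+u)w-\tfrac12(D^2-u^2),\\
R_u&=3su+\tfrac12(D^2-u^2),\\
R_n&=(6s+4w)n-\tfrac13D(s+2w)-u(u+2w).
\end{align*}
Since $u$ and $n$ need not be smooth, we support them from below.

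\begin{proposition}\label{prop:evol}
We have $\Box w=R_w+X$ with $X\ge0$. Near any point of space-time where $n>0$ there are smooth functions $\tilde u\le u$ and $\tilde n\le n$, with equality at that point, which satisfy there
\[
\Box\tilde u\le R_u+6|m|^2w_-,\qquad
\Box\tilde n+\frac{2|\nabla\tilde n|^2}{3n}\le R_n+\tfrac43X .
\]
\end{proposition}

\begin{proof}
Let $E=m^2-2pq$. Choose frames at the point so that $|p|\ge|q|$ and $E$ is real and nonnegative. Extend them by parallel transport in time and then along radial geodesics. Put
\[
\tilde u=\re E-w,\qquad \tilde n=\tfrac43|p|^2+\tfrac23|q|^2 .
\]

We begin with the reaction terms. The first term of \eqref{eq:A} is the image of $h_{ij}$ under the map $\xi\mapsto\frac12|A|^2\xi+(m^2+pq)\bar\xi$. The other three terms contribute
\[
0,\qquad 4\bigl(|b|^2a-(a\cdot b)b\bigr)=-2i\Kp b,\qquad 4\bigl(|a|^2b-(a\cdot b)a\bigr)=2i\Kp a
\]
to $\Box m$, $\Box a$ and $\Box b$ respectively. Hence
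\begin{gather*}
\Box m=(\tfrac12|A|^2+|m|^2)m+pq\bar m,\\
\Box p=(\tfrac12|A|^2+|p|^2)p+m^2\bar q,\qquad
\Box q=(\tfrac12|A|^2+|q|^2)q+m^2\bar p .
\end{gather*}
Thus each $\xi\in\{m,p,q\}$ obeys the same equation
\[
\Box|\xi|^2=-2|\nabla\xi|^2+|A|^2|\xi|^2+2|\xi|^4+2\re(pq\bar m^2).
\]
Expanding $|E|^2$ gives $4\re(pq\bar m^2)=(s+w)^2+s^2-D^2-(u+w)^2$. It follows that the reaction terms of $w$, $s$ and $|p|^2-|q|^2$ are
\[
R_w,\qquad (6s+4w)s-u(u+2w),\qquad (5s+2w)D,
\]
so that of $\tilde n$ is $R_n$. The reaction term of $E$ is $|A|^2E+w(3m^2-E)$, and its real part is at most
\[
(3s+w)(u+w)+3|w||m|^2=R_w+R_u+6|m|^2w_- .
\]

For the gradient terms let $\partial=\frac12(\nabla_1-i\nabla_2)$ and $\bar\partial=\frac12(\nabla_1+i\nabla_2)$. By the Codazzi equations we may write
\[
\zeta_0=\partial p,\qquad \zeta_1=\bar\partial p=\partial m,\qquad
\zeta_2=\partial q=\bar\partial m,\qquad \zeta_3=\bar\partial q .
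\]
The gradient term of $\Box w$ is $X=4|\zeta_0|^2+4|\zeta_3|^2$. That of $\Box E$ is $8\zeta_0\zeta_3$, whose modulus is at most $X$. This proves the claims about $w$ and $\tilde u$. The gradient term of $\Box\tilde n$ is $-4(Y+Z)$, where
\[
Y=\tfrac43|\zeta_0|^2+\tfrac23|\zeta_3|^2\le\tfrac13X,\qquad Z=\tfrac43|\zeta_1|^2+\tfrac23|\zeta_2|^2 .
\]
By Cauchy--Schwarz, $|\nabla\tilde n|^2=4|\partial\tilde n|^2\le4n(\sqrt Y+\sqrt Z)^2\le n(12Y+6Z)$, which gives the last claim.
\end{proof}

\section{Preservation of curvature pinching}

The purpose of this section is the following estimate.

\begin{proposition}\label{prop:pinch}
There are absolute constants $\epsilon\in(0,\frac19)$ and $N_*>0$ with the following property. If \eqref{eq:initial} holds at $t=0$, then $w\ge0$ throughout the flow, and $w\ge\frac12u+\epsilon n$ wherever $tn\ge N_*$.
\end{proposition}

We shall preserve an inequality $tw\ge\phi(tu)+\psi(tn)$. As $tn$ grows, it leads from \eqref{eq:initial} to the desired bound through the linear conditions $w\ge cu+\kappa(c)n$ with $0\le c\le\frac12$. Here we take
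\[
r=1-\tfrac{25}{16}c,\qquad \kappa=\frac{r^3}{9},\qquad
\alpha=\frac{8\kappa}{3(\kappa')^2}=\frac{2048}{1875\,r}.
\]

To construct $\phi$ and $\psi$, observe first that if equality holds in \eqref{eq:adm} and $u>0$, then for some $\lambda\ge0$
\begin{equation}\label{eq:lambda}
D=\lambda u,\qquad s=\tfrac12(1+\lambda^2)u,\qquad n=f(\lambda)u,\qquad
f(\lambda)=\tfrac12\lambda^2+\tfrac13\lambda+\tfrac12 .
\end{equation}
Moreover,
\begin{equation}\label{eq:ratio}
\frac{4s-u}{n}=\frac{1+2\lambda^2}{f(\lambda)}\quad
\text{is at most $\tfrac94$ on $[0,1]$ and increases from $\tfrac94$ on $[1,\infty)$.}
\end{equation}
Let $\lambda_c>1$ solve $f(\lambda_c)=1/|\kappa'|=48/(25r^2)$, and let $\sigma(c)=1+2\lambda_c^2$. This function is increasing. With $\theta=-r'/r$ we have $\theta\alpha=8/(9|\kappa'|)$, so \eqref{eq:ratio} gives $\sigma\ge\frac52\theta\alpha$. Define increasing functions $U$ and $N$ on $[0,\frac12]$ by
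\[
\alpha U'=1+\sigma U,\qquad U(0)=0,\qquad N=U/|\kappa'| .
\]
Then
\[
\alpha U''=\sigma'U+(\sigma-\theta\alpha)U'>0,\qquad
\frac{N'}{N}\ge\frac\sigma\alpha+2\theta\ge\frac92\theta=-\frac32\,\frac{\kappa'}{\kappa}.
\]
So $U$ is convex and $\kappa N^{2/3}$ is nondecreasing. Now define $\phi,\psi\in C^1[0,\infty)$ by
\[
\phi(0)=\psi(0)=0,\qquad \phi'(U(c))=c,\qquad \psi'(N(c))=\kappa(c),
\]
with $\phi'$ and $\psi'$ constant beyond $U(\frac12)$ and $N_*=N(\frac12)$ respectively. These functions have three properties.
\begin{enumerate}
\item[(i)] $\phi'$ is nondecreasing and concave, $\phi'(0)=0$, and $\phi''\le\alpha(0)<\frac{10}9$.
\item[(ii)] $\psi$ is increasing and concave, $\psi'(0)=\frac19$, and $\psi(n)$ is a convex function of $n^{1/3}$.
\item[(iii)] $\phi(U)+\psi(N)=cU+\kappa N$. Indeed, both sides vanish at $c=0$, and their derivatives agree because $U+\kappa'N=0$.
\end{enumerate}

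The next proposition controls the reaction terms.

\begin{proposition}\label{prop:react}
Let $s,u,D\ge0$ be numbers satisfying \eqref{eq:adm}, let $n=s+\frac13D$, and put
\[
w=\phi(u)+\psi(n),\qquad \delta=u\phi'(u)+n\psi'(n)-w .
\]
Then $\mathcal E:=R_w-\phi'(u)R_u-\psi'(n)R_n-\delta\ge0$.
\end{proposition}

\begin{proof}
Choose $c$ with $N(c)=\min(n,N_*)$, and write $u_0=U(c)$ and $\kappa=\kappa(c)=\psi'(n)$. By (iii), $\psi(n)=\kappa n+cu_0-\phi(u_0)$. Together with the convexity of $\phi$ this gives
\begin{equation}\label{eq:tangent}
w\ge cu+\kappa n,\qquad \delta=\int_{u_0}^u y\,\phi''(y)\,dy .
\end{equation}
By definition,
\begin{gather*}
\mathcal E=(6s+4w)(w-\kappa n)+J-\phi'(u)R_u-\delta,\\
J=uw+\tfrac12(u^2-D^2)+\tfrac13\kappa D(s+2w)+\kappa u(u+2w).
\end{gather*}
Fix $u$ and $n$, so that $s=n-\frac13D$. Then $\mathcal E$ is a concave quadratic function of $D$, and \eqref{eq:adm} confines $D$ to an interval starting at $0$. It suffices to treat the two endpoints.

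Suppose first that $D=0$. By (i) and (ii), $w-\kappa n\ge\phi(u)\ge\frac12u\phi'(u)$, so $\mathcal E\ge uw+\frac12u^2-\delta$. By \eqref{eq:tangent}, $w\ge(c+\frac12\kappa)u\ge\frac1{18}u$ and $\delta\le\frac59u^2$. Hence $\mathcal E\ge0$.

Suppose next that \eqref{eq:lambda} holds. Then $R_u=(4s-u)u$, and since $u\phi'(u)=w-\kappa n+\delta$,
\begin{equation}\label{eq:E}
\mathcal E=\bigl[(2s+4w+u)(w-\kappa n)+J\bigr]-(1+4s-u)\delta .
\end{equation}
The bracket does not increase when $w$ is replaced by $cu+\kappa n$. It then becomes $u^2S$, where
\[
S=\tfrac12+3c+4c^2-(\tfrac12-c)\lambda^2
+\kappa\Bigl(1+2c+\tfrac23c\lambda+\tfrac16(\lambda+\lambda^3)+(1+4c+2\kappa+\tfrac23\kappa\lambda)f(\lambda)\Bigr).
\]
If $n\ge N_*$, then $c=\frac12$, so $S\ge0$ and $\delta\le0$, and we are done.

Otherwise $n=uf(\lambda)=u_0f(\lambda_c)$. By \eqref{eq:ratio}, the difference $(4s-u)-\sigma u_0$ has the sign of $u_0-u$. As $\phi''$ is nonincreasing, \eqref{eq:tangent} gives $\delta\le(u^2-u_0^2)/(2U'(c))$ on either side of $u_0$. Therefore
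\[
(1+4s-u)\delta\le(1+\sigma u_0)\frac{u^2-u_0^2}{2U'(c)}
=\frac\alpha2(u^2-u_0^2)=\frac\alpha2u^2-\frac43\kappa n^2 .
\]
By \eqref{eq:E}, the following lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem:quartic}
For $0\le c\le\frac12$ and $\lambda\ge0$ we have $P:=S+\frac43\kappa f(\lambda)^2-\frac12\alpha\ge0$.
\end{lemma}

\begin{proof}
Collecting powers of $\lambda$,
\begin{gather*}
P=\kappa\bigl(\tfrac13\lambda^4+\beta_3\lambda^3+\beta_2\lambda^2+\beta_1\lambda+\beta_0\bigr)
-(\tfrac12-c)\lambda^2+\tfrac12+3c+4c^2-\tfrac12\alpha,\\
\beta_3=\tfrac{11}{18}+\tfrac13\kappa,\quad
\beta_2=\tfrac{71}{54}+2c+\tfrac{11}9\kappa,\quad
\beta_1=\tfrac{17}{18}+2c+\kappa,\quad
\beta_0=\tfrac{11}6+4c+\kappa .
\end{gather*}
Put $L=r\lambda$ and absorb the odd powers in a multiple of a square:
\[
9rP=\tfrac13L^4-GL^2+B+r\bigl(L-\tfrac32\bigr)^2\bigl(\beta_3L+\tfrac34\beta_3-\tfrac13r^2\beta_1\bigr),
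\]
where
\begin{align*}
G&=\tfrac9r\bigl(\tfrac12-c\bigr)-\tfrac94r\beta_3-r^2\beta_2-\tfrac13r^3\beta_1,\\
B&=9r\bigl(\tfrac12+3c+4c^2-\tfrac12\alpha\bigr)-\tfrac{27}{16}r\beta_3+\tfrac34r^3\beta_1+r^4\beta_0 .
\end{align*}
The last term of $9rP$ is nonnegative, since $r^2\beta_1\le\frac{19}{18}+\frac{32}{25}r^2(1-r)<\frac{11}8\le\frac94\beta_3$. It is thus enough to find, for each $c$, a number $\ell$ with $G\le\ell$ and $B\ge\frac34\ell^2$, for then $9rP\ge\frac13(L^2-\frac32\ell)^2$.

Expand in $v=1-r\in[0,\frac{25}{32}]$, using $c=0.64v$ and $\frac9r(\frac12-c)=5.76-1.26\sum_{j\ge0}v^j$. Round each coefficient in the safe direction, and discard the negative tail of $G$ and the nonnegative tail $\frac{31}{36}v^6-\frac19v^7$ of $B$. This gives
\begin{align*}
G\le G_1&=1.24+3.22v-2.09v^2-1.07v^3-2.15v^4-0.9v^5-1.29v^6,\\
B\ge B_1&=1.22+6.84v+0.67v^2-9.86v^3-4.3v^4-0.28v^5 .
\end{align*}
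On the five intervals between the nodes listed below, let $\ell$ be the tangent line to the concave function $G_1$ at $v=0.08$, $0.24$, $0.40$, $0.56$ and $0.72$ respectively. Then $G\le\ell$. The function $B_1-\frac34\ell^2$ is concave on each interval: on the first, $B_1''\le1.34$ and $\ell'>1$, and on the others $B_1''<0$. So its sign need only be checked at the nodes. There $\ell>0$, and the following bounds hold, with either adjacent tangent line:
\[
\begin{array}{r|cccccc}
v&0&0.16&0.32&0.48&0.64&0.79\\ \hline
\ell\le&1.255&1.719&2.033&2.100&1.734&0.629\\
\sqrt{4B_1/3}\ge&1.275&1.746&2.035&2.107&1.838&0.747
\end{array}
\]
Hence $B_1\ge\frac34\ell^2$ throughout.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pinch}]
The function
\[
\Phi=t^{-1}\bigl(\phi(tu)+\psi(tn)\bigr)-w
\]
extends continuously to $t=0$, where it equals $\frac19n-w\le0$. We claim that $\Phi\le0$ at all times. Fix $T'<T$ and a large constant $\Lambda$, and suppose that $e^{-\Lambda t}\Phi$ has a positive maximum on $\Sigma\times[0,T']$. At the maximum point $t>0$. Also $n>0$ there, since $n=0$ would give $\Phi=-|m|^2$.

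In the definition of $\Phi$ replace $u,n$ by the functions $\tilde u,\tilde n$ of Proposition \ref{prop:evol}. Replace $\phi$ by its tangent line, and $\psi$ by its tangent line as a function of the cube root of its argument, both taken at the values attained at the maximum point. By (i) and (ii), this produces a smooth function $\tilde\Phi\le\Phi$ that agrees with $\Phi$ at the point. There we have
\[
\Lambda\Phi\le\Box\tilde\Phi
=\phi'\,\Box\tilde u+\psi'\Bigl(\Box\tilde n+\frac{2|\nabla\tilde n|^2}{3n}\Bigr)-\Box w
+\frac{tu\phi'+tn\psi'-\phi-\psi}{t^2}.
\]
Insert Proposition \ref{prop:evol}. The gradient terms contribute at most $(\frac43\psi'-1)X\le0$, and $w_-\le\Phi$. If $w$ were replaced by $w+\Phi$ in $R_w$ and $R_n$, the remaining terms would have nonpositive sum, by Proposition \ref{prop:react} applied to $(ts,tu,tD)$. Hence $\Lambda\Phi\le C\Phi$, where $C$ depends only on the maximum of $|A|$ over $\Sigma\times[0,T']$. Taking $\Lambda>C$ gives a contradiction.

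Thus $tw\ge\phi(tu)+\psi(tn)\ge0$. Where $tn\ge N_*$, the first inequality of \eqref{eq:tangent} yields $w\ge\frac12u+\epsilon n$ with $\epsilon=\kappa(\frac12)$.
\end{proof}

\begin{remark}\label{rem:gap}
The maximum principle does not apply directly to \eqref{eq:hyp} when $k=29/40$. Take $a=3$, $b=i$ and $m=\sqrt{68/3}$. Then $(s,D,u,w,n)=(20,12,4,\frac83,24)$, so
\[
|A|^2+2\gamma|\Kp|-k|H|^2=\tfrac1{10}(n-9w)=0,
\]
whereas the reaction term is $\frac1{10}(R_n-9R_w)=\frac{512}{15}>0$. The reaction formula in the proof of \cite[Proposition 4.1]{BN} (arXiv numbering) gives the same value, although it is asserted there to be negative. This is why our pinching condition depends on time.
\end{remark}

\section{Improvement of curvature pinching}

A single integration now shows that the surface becomes umbilic in an integral sense.

\begin{theorem}\label{thm:L4}
Under the hypothesis of Theorem \ref{thm:main},
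\[
\int_{T/2}^T\int_\Sigma|\Ao|^4\,d\mu\,dt<\infty .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:evol}, the identity $|H|^2=4(s+w)$, and \eqref{eq:adm},
\[
\frac d{dt}\int_\Sigma w\,d\mu
\ge\int_\Sigma\Bigl((2s+u)w-\tfrac12(D^2-u^2)\Bigr)d\mu
\ge\int_\Sigma s(2w-u)\,d\mu .
\]
By Proposition \ref{prop:pinch}, the last integrand is at least $2\epsilon s^2$ where $tn\ge N_*$. Elsewhere it is at least $-2s^2$, and $s\le N_*/t$. As area decreases,
\[
\frac d{dt}\int_\Sigma w\,d\mu\ge2\epsilon\int_\Sigma|\Ao|^4\,d\mu-\frac{3N_*^2}{t^2}\operatorname{Area}(F_0).
\]
Integrate in time, and use $0\le\int w\,d\mu\le\int K\,d\mu=2\pi\chi(\Sigma)$.
\end{proof}

\section{Convergence to a round point}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence, uniqueness and the finiteness of $T$ were recalled in Section 2. Let $\Lambda_j$ be the maximum of $|A|$ on $\Sigma\times[0,T-1/j]$, attained at $(x_j,t_j)$. Then $\Lambda_j\to\infty$ and $t_j\to T$. The flows
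\[
F_j(x,\tau)=\Lambda_j\bigl(F(x,t_j+\Lambda_j^{-2}\tau)-F(x_j,t_j)\bigr),\qquad -\Lambda_j^2t_j\le\tau\le0,
\]
satisfy the hypotheses of Theorem \ref{thm:cpt}. A subsequence therefore converges to a complete connected flow $F_\infty$ with $|A|(x_\infty,0)=1$.

The measure $|\Ao|^4d\mu\,dt$ is invariant under parabolic rescaling. For each $\tau_0>0$, its mass for $F_j$ over $[-\tau_0,0]$ thus equals its mass for $F$ over $[t_j-\Lambda_j^{-2}\tau_0,t_j]$, and this tends to zero by Theorem \ref{thm:L4}. So $\Ao\equiv0$ on $F_\infty$.

A complete connected totally umbilic surface in $\R^4$ is a plane or a round sphere. The slice $\tau=0$ is not flat, so it is a sphere and $\Sigma_\infty$ is compact. Every slice is then a round sphere, and by uniqueness of the flow $F_\infty$ is a shrinking sphere. Finally, since $\Sigma_\infty$ is compact and $\Sigma$ is connected, the maps $\iota_j$ are diffeomorphisms onto $\Sigma$ for large $j$. Hence the entire rescaled surfaces converge smoothly on every compact time interval.
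\end{proof}

\end{document}
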